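\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,lmodern,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Fk}{\mathcal{F}_{\kappa}}
\newcommand{\Ek}{\mathcal{E}_{\kappa}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\grad}{\nabla^{\ast}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a sharp Poincar\'e-type inequality]
{A short proof of a sharp Poincar\'e-type inequality\\ on the 2-sphere}
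\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the sharp Poincar\'e-type inequality of
Di~Fratta, Slastikov and Zarnescu for vector fields on $\Sp^2$, for all values
of the anisotropy and with all cases of equality. Once a field is split into its
even and odd parts, the result follows from the scalar Poincar\'e inequalities
for the two parities and the Cauchy--Schwarz inequality.

\vspace{6pt}
\noindent\textbf{Keywords.} Poincar\'e inequality, antipodal symmetry,
micromagnetics
\end{abstract}

\maketitle

\section{Introduction}

On the unit sphere $\Sp^2\subset\RR^3$, sharp Poincar\'e inequalities for scalar
functions can be read off from the first eigenvalues $0,2,6$ of the
Laplace--Beltrami operator. For vector fields, the energies arising in physics
often contain a term that couples the Cartesian components, and the scalar
inequalities seem to be of little use. We show that they do suffice for a basic
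example of this kind.

The example is the micromagnetic energy of a thin spherical shell
(see \cite{Kravchuk,DSZ}),
\begin{equation}\label{eq:energy}
  \Fk(\uu):=\int_{\Sp^2}|\grad\uu|^2\dd\xi
  +\kappa\int_{\Sp^2}(\uu\cdot\nn)^2\dd\xi .
\end{equation}
In this formula $\grad$ is the surface gradient, applied to each Cartesian
component, $\nn(\xi):=\xi$, and $\kappa\in\RR$ measures the anisotropy. A
magnetization satisfies $|\uu|=1$ almost everywhere. If one only requires
\begin{equation}\label{eq:constraint}
  \int_{\Sp^2}|\uu|^2\dd\xi=4\pi ,
\end{equation}
then minimizing $\Fk$ amounts to finding the best constant in a Poincar\'e-type
inequality.

Di~Fratta, Slastikov and Zarnescu \cite{DSZ} found this constant and all the
extremals. They expand $\uu$ in vector spherical harmonics, use the
Euler--Lagrange equations for the coefficients to discard all but seven of them,
and solve the remaining finite-dimensional problem. An analogue on the circle was
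later obtained in \cite{DFS}, also by working in Fourier space, and critical
points of \eqref{eq:energy} other than the ground states are studied in
\cite{MS,GMM}. We know of no earlier proof of the inequality on $\Sp^2$ besides
the original one.

\medskip
\noindent\textbf{Main results.}
We give a new proof of \cite[Theorem~1]{DSZ}. To state it, we write
\[
  \uu^\N:=(\uu\cdot\nn)\,\nn,\qquad \uu^\T:=\uu-\uu^\N
\]
for the normal and tangential parts of a field. A vector $\bb\in\RR^3$ is regarded
as a constant field, so that $\bb^\N(\xi)=(\bb\cdot\xi)\xi$ and
$\bb^\T(\xi)=\bb-(\bb\cdot\xi)\xi$.

\begin{theorem}[Sharp Poincar\'e-type inequality, \cite{DSZ}]\label{thm:main}
Given $\kappa\in\RR$, put $D:=\sqrt{\kappa^2+4\kappa+36}$ and
\[
  \gamma=\gamma(\kappa):=
  \begin{cases}
    \kappa+2 & \text{if }\kappa\leqslant-4,\\
    \frac12(\kappa+6-D) & \text{if }\kappa>-4.
  \end{cases}
\]
Then
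\begin{equation}\label{eq:main}
  \Fk(\uu)\geqslant\gamma\int_{\Sp^2}|\uu|^2\dd\xi
  \qquad\text{for all }\uu\in H^1(\Sp^2,\RR^3),
\end{equation}
and the fields giving equality are exactly
\begin{equation}\label{eq:extremals}
  \uu=c\,\nn+\bb^\N+\frac{2}{2-\gamma}\,\bb^\T,
  \qquad c\in\RR,\quad\bb\in\RR^3,
\end{equation}
where $\bb=0$ if $\kappa<-4$ and $c=0$ if $\kappa>-4$.

In the notation \eqref{eq:vsh} below, the extremals normalized by
\eqref{eq:constraint} are exactly the fields
\begin{equation}\label{eq:coordinates}
  \uu=c_0\,\yy^{(1)}_{0,0}
  +\sum_{j=-1}^{1}\bigl(\sigma_j\,\yy^{(1)}_{1,j}+\tau_j\,\yy^{(2)}_{1,j}\bigr)
\end{equation}
whose coefficients $c_0\in\RR$ and $\sigma,\tau\in\RR^3$ satisfy:
\begin{itemize}
\item for $\kappa<-4$: \ $c_0=\pm\sqrt{4\pi}$ and $\sigma=\tau=0$;
\item for $\kappa>-4$: \ $c_0=0$, \ $\tau=\frac{2\sqrt2}{2-\gamma}\,\sigma$ \ and
  \ $|\sigma|^2=2\pi\,\frac{D-(\kappa+2)}{D}$;
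\item for $\kappa=-4$: \ $\tau=\frac{\sqrt2}{2}\,\sigma$ \ and
  \ $2c_0^2+3|\sigma|^2=8\pi$.
\end{itemize}
\end{theorem}

Formula \eqref{eq:extremals} makes it easy to see which extremals have unit
length. This recovers the global minimality statement of \cite[Theorem~2]{DSZ}.

\begin{theorem}[Ground states, \cite{DSZ}]\label{thm:ground}
For $\kappa\leqslant-4$, the set of minimizers of $\Fk$ in $H^1(\Sp^2,\Sp^2)$ is
$\{\nn,-\nn\}$.
\end{theorem}

\begin{remark}
The proof rests on the fact that $\Fk$ does not couple fields that are even under
$\xi\mapsto-\xi$ with fields that are odd. For odd fields the usual Poincar\'e
inequality, with constant $2$, is enough. For even fields the constant improves to
$6$, and we estimate the mean by the Cauchy--Schwarz inequality, separately on the
normal and the tangential part. Nothing is lost, because the extremals are
polynomials of degree at most two. We need neither the completeness of the vector
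spherical harmonics, nor the formulas for their Laplacians, nor the existence of a
minimizer and its Euler--Lagrange equations.
\end{remark}

\begin{remark}
The individual tools are classical. Splitting by parity is a standard device for
Poincar\'e constants (see, e.g., \cite{BK}), and the improved constant for even
functions on a sphere is well known (see, e.g., \cite{FGSZ}). In micromagnetics,
comparing a field with its mean through a Poincar\'e inequality goes back to Brown
\cite{Brown}. The binary quadratic form $\kappa x^2+(2x-\sqrt2\,y)^2$ used below
appears in \cite{DSZ} as the energy of the modes of degree one. The new step is
Lemma~\ref{lem:even}, by which the same form bounds from below the energy of
\emph{every} even field.
\end{remark}

Section~\ref{sec:setup} fixes the notation and recalls the two scalar
inequalities. In Section~\ref{sec:split} we split the energy and estimate its even
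part. Theorems~\ref{thm:main} and~\ref{thm:ground} are proved in
Section~\ref{sec:proof}.

\section{Notation and setup. Scalar Poincar\'e inequalities}\label{sec:setup}

\begin{notation}
We work with averages: $\av{f}:=\frac1{4\pi}\int_{\Sp^2}f\dd\xi$,
$\|f\|^2:=\av{|f|^2}$, and
\[
  \Ek(\uu):=\tfrac1{4\pi}\Fk(\uu)=\|\grad\uu\|^2+\kappa\|\uu^\N\|^2 .
\]
A field is \emph{even} if $\uu(-\xi)=\uu(\xi)$ and \emph{odd} if
$\uu(-\xi)=-\uu(\xi)$.
\end{notation}

By symmetry $\av{\xi_i\xi_j}=\frac13\delta_{ij}$. Hence, for $\bb\in\RR^3$,
\begin{equation}\label{eq:moments}
  \av{\bb^\N}=\tfrac13\bb,\qquad \av{\bb^\T}=\tfrac23\bb,\qquad
  \|\bb^\N\|^2=\tfrac13|\bb|^2,\qquad \|\bb^\T\|^2=\tfrac23|\bb|^2 .
\end{equation}

The only result we quote is the spectral decomposition of the scalar Laplacian
\cite[Chapters~2 and~3]{AH}. Let $\mathcal H_\ell$ consist of the restrictions to
$\Sp^2$ of the homogeneous harmonic polynomials of degree $\ell$. Then
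$L^2(\Sp^2)$ is the orthogonal sum of the spaces $\mathcal H_\ell$,
$\ell\geqslant0$, and the components $f_\ell$ of any $f\in H^1(\Sp^2)$ satisfy
$\|\grad f\|^2=\sum_\ell\ell(\ell+1)\|f_\ell\|^2$.

Only odd degrees occur in an odd function, and only even degrees in an even one.
Applying this to each Cartesian component of $\vv,\ww\in H^1(\Sp^2,\RR^3)$ gives
\begin{align}
  \|\grad\ww\|^2&\geqslant2\,\|\ww\|^2
    &&\text{if $\ww$ is odd},\label{eq:Podd}\\
  \|\grad\vv\|^2&\geqslant6\,\bigl(\|\vv\|^2-|\av{\vv}|^2\bigr)
    &&\text{if $\vv$ is even}.\label{eq:Peven}
\end{align}
Equality holds in \eqref{eq:Podd} exactly when $\ww$ is the restriction of a linear
map. It holds in \eqref{eq:Peven} exactly when the components of $\vv$ lie in
$\mathcal H_0\oplus\mathcal H_2$, that is, when they are restrictions of even
polynomials of degree at most two.

Finally, let $\ee_{-1},\ee_0,\ee_1$ be an orthonormal basis of $\RR^3$, and let
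$Y_{1,j}(\xi):=\sqrt{3/(4\pi)}\;\ee_j\cdot\xi$; in \cite{DSZ} the $\ee_j$ lie along
the coordinate axes. The vector spherical harmonics in \eqref{eq:coordinates} are
\begin{equation}\label{eq:vsh}
  \yy^{(1)}_{0,0}:=\frac{\nn}{\sqrt{4\pi}},\qquad
  \yy^{(1)}_{1,j}:=Y_{1,j}\,\nn=\sqrt{\frac3{4\pi}}\;\ee_j^\N,\qquad
  \yy^{(2)}_{1,j}:=\frac{\grad Y_{1,j}}{\sqrt2}=\sqrt{\frac3{8\pi}}\;\ee_j^\T .
\end{equation}
They serve only to rewrite \eqref{eq:extremals} in the notation of \cite{DSZ}.

\section{Splitting of the energy by parity}\label{sec:split}

Given $\uu\in H^1(\Sp^2,\RR^3)$, write $\uu=\vv+\ww$ with
\[
  \vv(\xi):=\tfrac12\bigl(\uu(\xi)+\uu(-\xi)\bigr),\qquad
  \ww(\xi):=\tfrac12\bigl(\uu(\xi)-\uu(-\xi)\bigr).
\]
The antipodal map is an isometry of $\Sp^2$ and changes only the sign of $\nn$.
Therefore each of the quadratic forms $\Ek$ and $\|\cdot\|^2$ takes the same value
at $\vv+\ww$ and at $\uu(-\,\cdot)=\vv-\ww$. So the mixed terms vanish:
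\begin{equation}\label{eq:split}
  \Ek(\uu)=\Ek(\vv)+\Ek(\ww),\qquad \|\uu\|^2=\|\vv\|^2+\|\ww\|^2 .
\end{equation}
The odd part will be handled by \eqref{eq:Podd}. For the even part we use the
following estimate.

\begin{lemma}\label{lem:even}
Let $\vv\in H^1(\Sp^2,\RR^3)$ be even, and set $x:=\|\vv^\N\|$, $y:=\|\vv^\T\|$.
Then
\begin{equation}\label{eq:even}
  \|\grad\vv\|^2\geqslant\bigl(2x-\sqrt2\,y\bigr)^2,
\end{equation}
with equality if and only if $\vv=\alpha\,\ee^\N+\beta\,\ee^\T$ for some unit
vector $\ee\in\RR^3$ and some $\alpha,\beta\geqslant0$.
\end{lemma}

\begin{proof}
Choose a unit vector $\ee$ with $\av{\vv}\cdot\ee=|\av{\vv}|$. By the
Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{equation}\label{eq:CS}
  |\av{\vv}|=\av{\vv^\N\cdot\ee^\N}+\av{\vv^\T\cdot\ee^\T}
  \leqslant\frac{x+\sqrt2\,y}{\sqrt3}.
\end{equation}
Inserting this in \eqref{eq:Peven}, we get
\[
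  \|\grad\vv\|^2\geqslant6(x^2+y^2)-2\bigl(x+\sqrt2\,y\bigr)^2
  =\bigl(2x-\sqrt2\,y\bigr)^2 .
\]
Equality here forces equality in \eqref{eq:CS}, so $\vv^\N$ and $\vv^\T$ are
non-negative constant multiples of $\ee^\N$ and $\ee^\T$, respectively. Conversely,
a field $\alpha\ee^\N+\beta\ee^\T$ as in the statement is an even polynomial of
degree at most two, so it gives equality in \eqref{eq:Peven}. For this field both
ends of \eqref{eq:CS} equal $(\alpha+2\beta)/3$, by \eqref{eq:moments}.
\end{proof}

\section{Proof of the sharp inequality (Theorem~\ref{thm:main})}\label{sec:proof}

Let $\mu:=\frac12(\kappa+6-D)$ be the smaller root of $(2-\mu)(\kappa+4-\mu)=8$.
Since $D^2=(\kappa+2)^2+32$, we have $\mu<2$. Thus $t:=2/(2-\mu)$ is positive, and
\begin{equation}\label{eq:t}
  2-\mu=\frac2t,\qquad \kappa+4-\mu=4t .
\end{equation}
It follows that $\kappa+2-\mu=4t-2$ has the same sign as
$\kappa+4=(4t-2)(1+1/t)$. In particular,
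\begin{equation}\label{eq:min}
  \gamma=\min\{\mu,\kappa+2\}<2 .
\end{equation}

\smallskip
\noindent\textbf{The inequality.}
Let $\uu=\vv+\ww$ and $x,y$ be as in Section~\ref{sec:split}. By \eqref{eq:even}
and \eqref{eq:t} for the even part, and by \eqref{eq:Podd} for the odd part,
\begin{align*}
  \Ek(\vv)&\geqslant(\kappa+4)x^2-4\sqrt2\,xy+2y^2
    =\mu\|\vv\|^2+\tfrac2t\bigl(y-\sqrt2\,tx\bigr)^2,\\
  \Ek(\ww)&\geqslant(\kappa+2)\|\ww^\N\|^2+2\|\ww^\T\|^2 .
\end{align*}
Adding these and using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:deficit}
\begin{split}
  \Ek(\uu)-\gamma\|\uu\|^2\geqslant{}&
  \tfrac2t\bigl(y-\sqrt2\,tx\bigr)^2+(2-\gamma)\|\ww^\T\|^2\\
  &+(\mu-\gamma)\|\vv\|^2+(\kappa+2-\gamma)\|\ww^\N\|^2 .
\end{split}
\end{equation}
All four terms on the right are non-negative by \eqref{eq:min}. This proves
\eqref{eq:main}.

\smallskip
\noindent\textbf{The cases of equality.}
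Equality holds in \eqref{eq:main} if and only if it holds in \eqref{eq:even} and
\eqref{eq:Podd} and the four terms in \eqref{eq:deficit} vanish.
\begin{itemize}
\item Equality in \eqref{eq:even} means $\vv=\alpha\ee^\N+\beta\ee^\T$ with
$\alpha,\beta\geqslant0$. Then $x=\alpha/\sqrt3$ and $y=\sqrt2\,\beta/\sqrt3$, so
the first term vanishes exactly when $\beta=t\alpha$. These two conditions together
say that $\vv=\bb^\N+t\,\bb^\T$ for some $\bb=\alpha\ee\in\RR^3$.
\item Equality in \eqref{eq:Podd} means $\ww(\xi)=A\xi$ for a matrix $A$. The second
term then vanishes exactly when every $\xi\in\Sp^2$ is an eigenvector of $A$, that
is, when $\ww=c\,\nn$ for some $c\in\RR$.
\item The last two terms then vanish exactly when $(\mu-\gamma)\bb=0$ and
$(\kappa+2-\gamma)c=0$. Since $\kappa+2-\mu$ has the sign of $\kappa+4$, this means
$\bb=0$ if $\kappa<-4$, $c=0$ if $\kappa>-4$, and no restriction if $\kappa=-4$.
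\end{itemize}
Whenever $\bb\neq0$ we have $\mu=\gamma$, hence $t=2/(2-\gamma)$. The extremals are
therefore the fields \eqref{eq:extremals}.

\smallskip
\noindent\textbf{The normalized extremals.}
Write $c=c_0/\sqrt{4\pi}$ and $\bb=\sqrt{3/(4\pi)}\sum_j\sigma_j\ee_j$. By
\eqref{eq:vsh}, the field $c\,\nn+\bb^\N+t\,\bb^\T$ is \eqref{eq:coordinates} with
$\tau=\sqrt2\,t\,\sigma$. By \eqref{eq:moments} and \eqref{eq:split}, the constraint
\eqref{eq:constraint} becomes
\[
  c_0^2+(1+2t^2)\,|\sigma|^2=4\pi .
\]
Adding the two relations in \eqref{eq:t} gives $D=4t+2/t$, so
$1+2t^2=D/(2-\mu)=2D/(D-\kappa-2)$. The three cases listed in
Theorem~\ref{thm:main} follow on setting $\sigma=0$ for $\kappa<-4$, $c_0=0$ for
$\kappa>-4$, and $t=\frac12$ for $\kappa=-4$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:ground}.}
For $\kappa\leqslant-4$ the fields $\pm\nn$ give equality in \eqref{eq:main}. Hence
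the minimizers in $H^1(\Sp^2,\Sp^2)$ are the fields \eqref{eq:extremals} of unit
length, and it suffices to show that these have $\bb=0$. For $\kappa<-4$ this is
part of Theorem~\ref{thm:main}. For $\kappa=-4$, putting $s:=\bb\cdot\xi$, we have
\[
  1=|\uu|^2=(c+s)^2+\tfrac14\bigl(|\bb|^2-s^2\bigr)
  \qquad\text{for all }s\in\bigl[-|\bb|,|\bb|\bigr].
\]
The right-hand side is a quadratic polynomial in $s$ with leading coefficient
$\frac34$, so the interval must be a single point.\qed

\begin{remark}
The argument applies to $\uu\in H^1(\Sp^d,\RR^{d+1})$ for every $d\geqslant2$. The
constants in \eqref{eq:Podd} and \eqref{eq:Peven} become $d$ and $2(d+1)$, and the
fractions in \eqref{eq:moments} become $\frac1{d+1}$ and $\frac d{d+1}$.
Lemma~\ref{lem:even} then reads $\|\grad\vv\|^2\geqslant2(\sqrt d\,x-y)^2$, with the
same cases of equality. The least eigenvalue of $\kappa x^2+2(\sqrt d\,x-y)^2$ is
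\[
  \mu_d:=\tfrac12\Bigl(\kappa+2d+2-\sqrt{(\kappa+2d-2)^2+16d}\,\Bigr)<2\leqslant d,
\]
and it has an eigenvector with positive entries. So $\mu_d$ is the best constant for
even fields. Odd fields satisfy the inequality with the constant
$\min\{\kappa+d,d\}$, and $\nn$ has Rayleigh quotient $\kappa+d$. The best constant
on $\Sp^d$ is therefore $\min\{\mu_d,\kappa+d\}$.
\end{remark}

\end{document}
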